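# The Resiliency Capacity of Dynamic Distributed Storage Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much data a distributed storage system can hold when failed nodes are continually repaired and an adversary reads $\ell$ nodes and controls $b$ of them. Pawar, El Rouayheb and Ramchandran bounded this resiliency capacity from above and attained their bounds in the bandwidth-limited regime. For codes that may use private coins, we determine the capacity for all system parameters and all $\ell$ and $b$, including an omniscient adversary who only lacks knowledge of future coin tosses. At every point above minimum storage, it exceeds what deterministic codes can achieve against that adversary. For deterministic zero-error codes, we show that the known upper bound is tight on the whole segment of the storage–bandwidth tradeoff next to the minimum-storage point, and on the entire tradeoff when $k\le 2b+3$.

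## I. Introduction

A *distributed storage system* (DSS) keeps a file on $n$ nodes, each storing $\alpha$ units, so that a data collector can recover it from any $k$ of them. When a node fails, its replacement downloads $\beta$ units from each of $d$ surviving nodes, called *helpers*. Write

$$\Phi(x,y)=\sum_{i=0}^{x-1}\min\{\alpha,(y-i)\beta\},\qquad \Phi(x,y)=0\ \text{ for }x\le0 .$$

Without an adversary, the capacity of the system is $\Phi(k,d)$ [2].

Repair makes an adversary more dangerous, because a controlled node can poison every replacement that it helps. Pawar, El Rouayheb and Ramchandran [1] proved two upper bounds on the resulting *resiliency capacity*:

- $\Phi(k-2b,d-2b)$ for deterministic codes against an omniscient adversary;
- $\Phi(k-b,d-b)$ against a limited-knowledge adversary.

They attained both bounds when $d=n-1$ and storage is unconstrained, the second under a restriction on $\ell$. They left the general case open.

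Our first result solves the general problem for codes with private coins:

$$C_r(\ell,b)=\begin{cases}\Phi(k-b,d-b), & \ell+b<k,\\[2pt] \min\{\Phi(k-b,d-b),\ \Phi(k-2b,d)\}, & \ell+b\ge k.\end{cases}\tag{1}$$

The second line holds even if the adversary sees every node and every packet. It needs no shared secret, no trusted party and no feedback to the helpers.

Our second result concerns deterministic codes with zero error. We attain $\Phi(k-2b,d-2b)$ whenever $\alpha\le(d-k+2)\beta$, for all $n,k,d,b$, and for all $\alpha,\beta$ when $k\le2b+3$. We do not settle the deterministic problem on the rest of the tradeoff. All our codes are designed for a prescribed, arbitrarily large number of repairs, and their block length depends on that number.

Section II reviews related work, Section III gives the model, and Section IV summarizes the results. Sections V and VI treat the omniscient and the limited-knowledge adversary. Section VII lists open problems. The converse and a rank lemma are proved in the Appendix.

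## II. Related Work

The omniscient bound of [1] is attained at the minimum-bandwidth point by Rashmi et al. [3], and at the minimum-storage point by [3] and, for all parameters, by Ye and Barg [4]. Between these points, the polytope codes of Fan, Kosut and Wagner [5] attain it when $b\le3$ and the bound is at most $(d-b)\beta$. A code that restores lost contents exactly despite $b$ lying helpers yields an exact-repair code with parameters $(k-2b,d-2b)$. Such codes generally miss the cut-set bound at interior points [6], [7], so our deterministic code uses functional repair.

For the limited-knowledge adversary, Bitar and El Rouayheb [8] extended the bandwidth-limited result to every $d$ when $\ell=b$. Tian, Jaggi, Bakshi and Kosut [9] showed that secrets shared between the source and each node turn node errors into erasures. Sayyari and Langberg [10] deliver such secrets along disjoint paths. The first line of (1) follows essentially by combining these two ideas, and we include a short proof for completeness. The threshold $\ell+b<k$ also appears for parallel links [11].

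The new part of (1) is its second line, where no secret can be kept from the adversary. We borrow two ideas for it. One is to choose hash seeds only after the data have been committed, as with causal adversaries [12]. The other is the row-and-column equality test of Ambainis [13], which we use in $d$ dimensions. Our rank induction is in the spirit of Wu [14]. Our deterministic code deforms the diagonal structure of [4] by means of a tensor product of chain complexes.

## III. Model

### A. Distributed Storage System

Let $k\le d\le n-1$ and $\alpha,\beta>0$. A *schedule* consists of at most $T$ repairs, each specifying a failed node and $d$ helpers, followed by a collector that contacts $k$ active nodes. The schedule is public, and the adversary may choose it as the system evolves.

A code with unit $N$ stores at most $N\alpha$ bits on each node and sends at most $N\beta$ bits from each helper. The content of a node is written once. Nothing is sent from a replacement to its helpers. The source and the nodes may toss private coins. A replacement may fetch its download in two consecutive batches, the first being complete before the second is sent.

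### B. Flow Graph Representation

We identify a replacement node or a collector with the part of the schedule that creates it. The set $\mathcal V$ of all storage nodes that can occur is then finite. Each replacement or collector $v$ has a fixed set $H_v\subset\mathcal V$ from which it downloads, with $|H_v|\ge k$. We order $\mathcal V$ so that the initial nodes come first and every node follows its helpers.

### C. Intruder Model

Over the lifetime of the system, the adversary adaptively *reads* at most $\ell$ storage nodes and *controls* at most $b\le\ell$ of these. A node that is not controlled is *honest*.

The adversary sees everything a read node stores, receives, sends or tosses, as soon as it happens. It chooses all outputs of controlled nodes. It cannot foresee a coin toss. It is *omniscient* if $\ell=\infty$. Our codes work even if it is given the file.

A rate $R$ is achievable if, for every $T$ and $\delta>0$, there are codes with arbitrarily large $N$ that store $NR$ bits with error probability at most $\delta$ against every adversary. The supremum of achievable rates is $C_r(\ell,b)$. We write $C_r^0(b)$ for the same quantity with deterministic codes, zero error and $\ell=\infty$.

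The two batches only ensure that data are committed before they are checked. They can be merged if all helpers transmit simultaneously. The deterministic code uses a single batch.

## IV. Results

| Codes and adversary | Capacity | Range |
|---|---|---|
| Private coins, $\ell+b<k$ | $\Phi(k-b,d-b)$ | all parameters |
| Private coins, $\ell+b\ge k$ (including omniscient) | $\min\{\Phi(k-b,d-b),\Phi(k-2b,d)\}$ | all parameters |
| Deterministic, zero error, omniscient | $\Phi(k-2b,d-2b)$ | $\alpha\le(d-k+2)\beta$, or $k\le2b+3$ |

The two terms in the second row correspond to two attacks. The adversary can stay silent, which removes $b$ nodes from both repair and reconstruction. It can also behave during repair and lie only to the collector, which removes $2b$ nodes from reconstruction alone. Our result says that no mixture of these attacks, and no other attack, does better.

For $1\le b<k/2$, the second row strictly exceeds the deterministic bound $\Phi(k-2b,d-2b)$ exactly when $\alpha>(d-k+1)\beta$. In the bandwidth-limited regime with $k=d$ and $2k\ge5b+1$, it equals the first row, so omniscience gives the adversary no advantage.

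## V. Active Omniscient Adversary

**Example 1.** Take $(n,k,d)=(4,3,3)$, $\alpha=3$, $\beta=1$ and $b=1$. The deterministic capacity is $1$ [1], while (1) gives $3$.

In our scheme, a replacement whose helpers all behave obtains the whole file. If a helper cheats, the replacement detects this, keeps the other two units, and stores the name of the culprit.

Suppose a collector faces two explanations of its data that blame different nodes. Both regard some contacted node as honest. If that node stored a name, it refutes one explanation. Otherwise it holds the whole file. If the two explanations blame the same node, the two remaining nodes together determine the file.

### A. Results on the Omniscient Adversary

**Theorem 1 (Upper bounds).** *For all $\ell\ge b$, we have $C_r(\ell,b)\le\Phi(k-b,d-b)$. If $\ell+b\ge k$, then also $C_r(\ell,b)\le\Phi(k-2b,d)$.*

The first bound is that of [1]. Both are proved for randomized codes in Appendix A.

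**Theorem 2 (Resiliency capacity).** *For all $n,k,d,\alpha,\beta,b$,*

$$C_r(\infty,b)=\min\{\Phi(k-b,d-b),\ \Phi(k-2b,d)\}.$$

**Theorem 3 (Deterministic codes).** *If $\alpha\le(d-k+2)\beta$ or $k\le2b+3$, then $C_r^0(b)=\Phi(k-2b,d-2b)$.*

### B. The Underlying Linear Code

The expressions in (1) are continuous and homogeneous in $(\alpha,\beta)$. They do not change if a value $\beta>\alpha$ is lowered to $\alpha$. For achievability in (1), we may therefore take integers $1\le\beta\le\alpha$ and allow a vanishing overhead in storage and bandwidth. We may also assume $k>2b$, since otherwise (1) is zero. Let $M\le\Phi(k-b,d-b)$ be a positive integer.

The file is a column $X$ of $M$ polynomials in $\mathbb F_q[y_1,\dots,y_d]$, of degree less than $L$ in each variable. We set $N=L^d\log_2q$. By the Schwartz–Zippel lemma, a nonzero vector of such polynomials vanishes at a uniform point of $\mathbb F_q^d$ with probability at most $dL/q$.

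**Definition.** An initial node has a single *record* $\pi$, with $\mathrm{Rej}(\pi)=\emptyset$. A record $\pi$ of a replacement $v$ consists of a set $\mathrm{Rej}(\pi)\subseteq H_v$ of at most $b$ *rejected* helpers, together with a record $\pi_s$ of each helper $s\in H_v\setminus \mathrm{Rej}(\pi)$.

The number of records is finite and does not depend on $L$ or $q$. We fix the following public matrices over $\mathbb F_q$:

- an $\alpha\times M$ matrix $A_\pi$ for each initial record $\pi$;
- a $\beta\times\alpha$ matrix $P_{\sigma,v}$ for each replacement $v$ and each record $\sigma$ of a helper of $v$;
- an $\alpha\times\beta$ matrix $G_{\pi,s}$ for each record $\pi$ of a replacement and each helper $s$ that it does not reject.

For a record $\pi$ of a replacement $v$, put

$$A_\pi=\sum_{s\in H_v\setminus\mathrm{Rej}(\pi)}G_{\pi,s}P_{\pi_s,v}A_{\pi_s}.\tag{2}$$

The *rank* of a set of records is the rank of their stacked matrices $A_\pi$.

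**Lemma 4.** *For every sufficiently large prime $q$, the matrices can be chosen so that the following holds for $0\le j\le b$ and $a\le k-b$. Any $a$ records of distinct nodes, each rejecting at most $j$ helpers, have rank at least $\min\{M,\Phi(a,d-j)\}$.*

The proof is in Appendix B. The lemma places no further restriction on the rejections made by ancestors of these nodes. This matters because controlled nodes can invent their ancestry.

**Lemma 5.** *Suppose also that $M\le\Phi(k-2b,d)$. Let $K,B,B'\subseteq\mathcal V$ with $|K|\ge k$ and $|B|,|B'|\le b$. If each node of $K\setminus(B\cup B')$ is given a record whose rejected set lies in $B\cap B'$, then these records have rank $M$.*

*Proof.* Let $j=|B\cap B'|$. There are at least $k-2b+j$ records, each rejecting at most $j$ helpers. By Lemma 4, it suffices to show that

$$\varphi(j):=\Phi(k-2b+j,\,d-j)\ge M.$$

This holds for $j=0$ and $j=b$ by assumption, so it is enough to show that $\varphi$ is concave.

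The function $\psi(x)=\min\{\alpha,(d-x)\beta\}$ is concave and nonincreasing, and

$$\varphi(j+1)-\varphi(j)=\psi(k-2b+2j)+\psi(k-2b+2j+1)-\psi(j).$$

When $j$ increases by one, the first term drops by at least $\psi(j)-\psi(j+1)$, and the second does not increase. Hence these differences are nonincreasing. ∎

### C. Proof of Theorem 2

By Theorem 1, only achievability remains. Let $M=\min\{\Phi(k-b,d-b),\Phi(k-2b,d)\}$, and let $B$ denote the set of nodes controlled so far. We maintain the following invariant:

> (I) Every honest node stores one of its records $\pi$, with $\mathrm{Rej}(\pi)\subseteq B$, together with $A_\pi X$.

The source establishes (I) for the initial nodes.

*Code Construction.* Consider the repair that creates $v$. In the first batch, helper $s$ sends its record $\pi_s$ and the packet

$$Y_s=P_{\pi_s,v}A_{\pi_s}X.$$

We call a first batch *correct* if it contains a record of $s$ and satisfies this equation. A controlled helper may be correct even though its record is invented.

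For every nonempty $J\subseteq H_v$, fix a distribution of the variables $y_1,\dots,y_d$ among the members of $J$ in which each member gets at least one. In the second batch, for every $J$ containing $s$, helper $s$ does the following. It draws fresh uniform values for its variables, substitutes them into its stored polynomials, and sends both the values and the resulting polynomials.

The values sent for $J$ form a point $\lambda_J\in\mathbb F_q^d$. Node $v$ completes the substitution and obtains a vector $Z_{J,s}\in\mathbb F_q^\alpha$ for each $s\in J$. If all members of $J$ are honest, then $\lambda_J$ is uniform and $Z_{J,s}=A_{\pi_s}X(\lambda_J)$.

*Repair Logic.* Call a set $B'\subseteq\mathcal V$ with $|B'|\le b$ *plausible* if it satisfies both of the following conditions.

1. Every $s\in H_v\setminus B'$ has presented a record $\pi_s$ of $s$ with $\mathrm{Rej}(\pi_s)\subseteq B'$.
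2. For every nonempty $J\subseteq H_v\setminus B'$, there is $\xi\in\mathbb F_q^M$ such that

$$Z_{J,s}=A_{\pi_s}\xi\quad(s\in J),\qquad Y_s(\lambda_J)=P_{\pi_s,v}A_{\pi_s}\xi\quad(s\in H_v\setminus B').$$

Node $v$ rejects the helpers that belong to every plausible set. This choice and the records presented by the other helpers define its record $\pi$. It stores $\pi$ and $\sum_sG_{\pi,s}Y_s$, summed over the accepted helpers.

*Error Analysis.* For a helper $s$ that presents a record of $s$, let

$$E_s=Y_s-P_{\pi_s,v}A_{\pi_s}X.$$

These errors are fixed before the coins of the second batch are tossed. Except with probability $2^dd^2L/q$, no nonzero $E_s$ vanishes at the point $\lambda_J$ of an all-honest set $J$. Assume this, assume (I) for the helpers, and let $B$ be the controlled set at the end of the repair.

The set $B$ is plausible, with $\xi=X(\lambda_J)$ in condition 2. Hence only members of $B$ are rejected.

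Now let $B'$ be any plausible set, and put $J=H_v\setminus(B\cup B')$. The members of $J$ are honest. Their rejected sets lie in $B$ by (I), and in $B'$ by condition 1. By Lemma 5, their records have rank $M$, so condition 2 forces $\xi=X(\lambda_J)$.

It follows that $E_s(\lambda_J)=0$, and hence $E_s=0$, for every $s\in H_v\setminus B'$. Every accepted helper is therefore correct. By (2), an honest $v$ satisfies (I).

Thus (I) holds throughout, except with probability $T2^dd^2L/q$.

*Decoding Logic.* A collector contacting a set $K$ looks for a file $X'$ and a set $B'\subseteq\mathcal V$ with $|B'|\le b$ such that every $s\in K\setminus B'$ presents a record $\pi_s$ of $s$ with $\mathrm{Rej}(\pi_s)\subseteq B'$, together with the content $A_{\pi_s}X'$. It outputs $X'$.

The pair $(X,B)$ qualifies. For any qualifying pair, $A_{\pi_s}X'=A_{\pi_s}X$ for all $s\in K\setminus(B\cup B')$. Lemma 5 then gives $X'=X$.

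*Rate Analysis.* Records occupy a constant number of bits. A second batch has at most $2^d(\alpha L^{d-1}+d)$ field symbols, whereas a unit has $L^d$. As $L\to\infty$ and $q/L\to\infty$, both the overhead and the error probability vanish. ∎

### D. Proof of Theorem 3

The upper bound, and the case $k\le2b$, are in [1]. Put

$$k'=k-2b\ge1,\qquad d'=d-2b,\qquad r=d-k+2=d'-k'+2.$$

We use two published results. At $\alpha=(r-1)\beta$ [4] and at $\alpha=d'\beta$ [3], there are deterministic exact-repair codes of size $\Phi(k',d')$ that correct $b$ lying nodes in every repair and reconstruction. These settle $\alpha\le(r-1)\beta$ and $\alpha\ge d'\beta$, and in particular the case $k'=1$.

The function $\Phi(k',d')$ is linear in $(\alpha,\beta)$ between consecutive integer values of $\alpha/\beta$. Moreover, $d'\le r+1$ when $k'\le3$. By space sharing, both parts of the theorem therefore reduce to achieving the single point

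$$\alpha=r,\qquad\beta=1,\qquad\Phi(k',d')=k'r-1,\qquad\text{with }k'\ge2.$$

Each replacement will recover a polynomial, with error correction, and store $r$ of its values. The difficulty is to let those values serve every later repair.

*Operators.* Number the nodes of $\mathcal V$ as $1,\dots,\nu$ in their order. Choose distinct points $z_{s,i}\in\mathbb F_q$ for $1\le s\le\nu$ and $1\le i\le r$.

A *word* is a finite string over $\{1,\dots,r\}$ with no two adjacent letters equal. Consider the vector space over $\mathbb F_q$ whose basis consists of all tuples $\omega=(\omega_1,\dots,\omega_\nu)$ of words.

Define the operator $h_{s,i}$ as follows. If $\omega_s$ begins with $i$, it deletes that letter and multiplies by $(-1)^{|\omega_1|+\dots+|\omega_{s-1}|}$. Otherwise it sends $\omega$ to zero. Then $h_{s,i}^2=0$, and operators with different first indices anticommute.

Let $h_s(z)$ be the operator polynomial of degree at most $r-1$ with $h_s(z_{s,i})=h_{s,i}$. Split it as

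$$h_s(z)=h_s^{\rm ev}(z)+h_s^{\rm od}(z),$$

where the first part acts only on tuples with $|\omega_s|$ even, and the second only on those with $|\omega_s|$ odd. Deleting a letter changes parity, so each part squares to zero *for all $z$*. Parts with different indices $s$ still anticommute.

For $\epsilon\in\mathbb F_q$, define

$$w_t(z)=\sum_{u<t}\epsilon^uh_u^{\rm ev}(z)-\epsilon^th_t^{\rm od}(z).$$

For $s<t$, we have $w_t-w_s=\epsilon^s\Delta_{s,t}$, where

$$\Delta_{s,t}(z)=h_s(z)+\sum_{s<u<t}\epsilon^{u-s}h_u^{\rm ev}(z)-\epsilon^{t-s}h_t^{\rm od}(z).$$

The summands anticommute, and all but the first square to zero. Hence $\Delta_{s,t}(z)^2=h_s(z)^2$. Writing $D_{s,t,i}=\Delta_{s,t}(z_{s,i})$, we obtain

$$D_{s,t,i}^2=0.\tag{3}$$

Fix a large integer $m$, and define two subspaces:

- $\mathcal U$ is spanned by the tuples of total length $m-1$ whose words are all nonempty;
- $\mathcal U^+$ is spanned by the tuples of total length $m$ whose words all have length at least $2$.

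All the operators above map $\mathcal U^+$ into $\mathcal U$. There are $r(r-1)^{j-1}$ words of length $j\ge1$, so

$$\theta:=\frac{\dim\mathcal U^+}{\dim\mathcal U}=(r-1)\binom{m-\nu-1}{\nu-1}\Big/\binom{m-2}{\nu-1}\ \longrightarrow\ r-1\quad(m\to\infty).\tag{4}$$

**Lemma 6.** *For sufficiently large $q$, there is $\epsilon\ne0$ with the following properties.*

*(a) Each $D_{s,t,i}$ has rank at least $\dim\mathcal U^+/r$ on $\mathcal U^+$.*

*(b) Let $J\subseteq\{1,\dots,t-1\}$, and let $F(z)$ have degree less than $|J|$ and coefficients in $\mathcal U$ or in $\mathcal U^+$. If $D_{s,t,i}F(z_{s,i})=0$ for all $s\in J$ and all $i$, then $F=0$.*

*Proof.* At $\epsilon=0$, we have $D_{s,t,i}=h_{s,i}$. This operator is injective on the span of the tuples whose $s$-th word begins with $i$, and it kills all other tuples. The former make up a fraction $1/r$ of the basis of $\mathcal U^+$, which gives (a).

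In (b), the $\omega$-coordinate of $F$ vanishes at $z_{s,i}$ for each $s\in J$, where $i$ is the first letter of $\omega_s$. It has $|J|$ distinct roots and is therefore zero.

Each of these finitely many statements is certified by a minor. That minor is a polynomial in $\epsilon$, is nonzero at $\epsilon=0$, and has degree bounded independently of $q$. For large $q$, some $\epsilon\ne0$ is a root of none of them. ∎

*Code Construction.* The file is a pair of polynomials,

$$f\in\mathcal U[z],\quad\deg f<d',\qquad\qquad g\in\mathcal U^+[z],\quad\deg g<k'-1.$$

Put $F_t=f+w_tg$. Since $(r-1)+(k'-2)=d'-1$, this is a polynomial in $\mathcal U[z]$ of degree less than $d'$. Node $t$ stores $F_t(z_{t,1}),\dots,F_t(z_{t,r})$.

*Repair Logic.* To help a later node $t$, node $s$ sends the vectors $D_{s,t,i}F_s(z_{s,i})$ for $i=1,\dots,r$. Since $F_t-F_s=\epsilon^s\Delta_{s,t}g$, equation (3) gives

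$$D_{s,t,i}F_s(z_{s,i})=D_{s,t,i}F_t(z_{s,i}).\tag{5}$$

By Lemma 6(b), any $d'$ correct packets determine $F_t$. Thus the $d=d'+2b$ packets form a code of minimum distance at least $2b+1$. Node $t$ corrects the at most $b$ wrong packets, recovers $F_t$, and stores the prescribed values.

*Decoding Logic.* We show that any $k'$ nodes determine the file. By linearity, suppose their contents vanish. Let $t$ be the last of them, and let $J$ be the other $k'-1$.

Since $F_t$ vanishes at its own $r$ points, we can write

$$F_t=\prod_i(z-z_{t,i})\,\widetilde F,\qquad\deg\widetilde F<k'-2.$$

By (5), $D_{s,t,i}\widetilde F(z_{s,i})=0$ for all $s\in J$ and all $i$. Lemma 6(b) gives $F_t=0$.

For $s\in J$, it follows that

$$0=F_t(z_{s,i})-F_s(z_{s,i})=\epsilon^sD_{s,t,i}\,g(z_{s,i}).$$

Lemma 6(b), now applied to $\mathcal U^+$, gives $g=0$. Hence $f=0$. A collector contacting $k=k'+2b$ nodes can therefore correct $b$ wrong contents.

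*Rate Analysis.* Take $\dim\mathcal U$ field symbols as the unit. Each node stores $r$ units.

By (3), the kernel of $D_{s,t,i}$ on $\mathcal U$ contains $D_{s,t,i}\,\mathcal U^+$. By Lemma 6(a), the rank of $D_{s,t,i}$ on $\mathcal U$ is thus at most $1-\theta/r$ units. A whole packet takes at most $r-\theta$ units.

The file has $d'+(k'-1)\theta$ units. By (4), the packet size tends to $1$ and the file size tends to $k'r-1$. ∎

## VI. Active Limited-Knowledge Adversary

**Example 2.** Take $(n,k,d)=(5,3,4)$, $\alpha=4$, $\beta=1$ and $b=1$. It was shown in [1] that the capacity is $5$ for $\ell=1$, and $2$ for deterministic codes against an omniscient adversary. By (1), the capacity with private coins is $4$ for every $\ell\ge2$.

### A. Results on the Limited-Knowledge Adversary

**Theorem 7.** *Formula (1) holds for all $n,k,d,\alpha,\beta$ and all $0\le b\le\ell\le\infty$.*

The restriction on $\ell$ in [1] is $\Phi(\ell,d)<\Phi(k-b,d-b)$. It implies $\ell+b<k$, but it is stronger in general.

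### B. Proof of Theorem 7

Theorem 1 gives the converse, and the code of Theorem 2 works for every $\ell$. It remains to achieve $M=\Phi(k-b,d-b)$ when $\ell+b<k$. We use the code of Section V-B, with verification in the manner of [9], [10].

*Code Construction.* For every replacement or collector $v$, there are $k$ vertex-disjoint paths from initial nodes to $H_v$ along helper links. Indeed, after deleting fewer than $k$ nodes, we can start at an undeleted member of $H_v$ and repeatedly pass to an undeleted helper until we reach an initial node. Menger's theorem gives the paths.

For each $v$ and each of its paths, the source draws an independent uniform point $\rho\in\mathbb F_q^d$. It routes the *key* $(\rho,X(\rho))$ along that path, whose nodes store and forward it unchanged. A replacement receives records and packets in the first batch, as before, and its own $k$ keys in the second. A collector finds its keys in the contents it downloads.

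*Repair and Decoding Logic.* A replacement $v$ accepts helper $s$ if $s$ presents a record $\pi_s$ of $s$ and

$$Y_s(\rho)=P_{\pi_s,v}A_{\pi_s}X(\rho)$$

holds for at least $\ell+1$ of the received keys. It then stores its record and content as in Section V-C. A collector tests the presented contents against $A_{\pi_s}X(\rho)$ in the same way, and solves for $X$ from those it accepts.

*Error Analysis.* At least $k-b\ge\ell+1$ keys arrive unaltered, so correct data are accepted.

At most $\ell$ of the paths contain a read node. Wrong data can therefore be accepted only by passing the test of a key whose path has not been read. Until the data sent to $v$ are committed, such a key has only been copied along its path, and nothing else depends on its point $\rho$. Hence a given wrong packet passes a given such key with probability at most $dL/q$.

There are finitely many tests, so with probability tending to one as $q/L\to\infty$, only correct data are accepted. By induction, every honest node then stores a record $\pi$ and $A_\pi X$. The collector accepts at least $k-b$ nodes, and their records have rank $M$ by Lemma 4 with $j=b$.

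*Rate Analysis.* The keys occupy a number of field symbols independent of $L$. The overhead vanishes as $L\to\infty$. ∎

## VII. Conclusion

We have determined the resiliency capacity of a DSS with private coins for all parameters. We have also shown that the deterministic bound of [1] is tight for $\alpha\le(d-k+2)\beta$, and everywhere when $k\le2b+3$.

Two questions remain open. The first is whether the deterministic bound is always tight. The first corner point that our construction does not reach is $k=d=2b+4$ with $\alpha=3\beta$. The second is whether our rates can be attained with a block length that grows slowly with the number of repairs, or not at all.

## Appendix

### A. Proof of Theorem 1

Let the file $X$ be uniform on $NR$ bits, let the error probability be at most $\delta$, and let $T\ge k$.

We first bound the information in a chain of replacements. Let $j+a\le k$, and let $B$ be a set of $j$ initial nodes that send only constant packets. Replace $a$ other initial nodes, one after another, by $u_0,\dots,u_{a-1}$. The helpers of $u_i$ are $B$, the nodes $u_0,\dots,u_{i-1}$, and $d-j-i$ further initial nodes. Enough of these survive, because $n-1\ge d$.

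The content $W_i$ of $u_i$ has at most $N\alpha$ bits. It is a function of $W_0,\dots,W_{i-1}$, fresh independent coins, and at most $N(d-j-i)\beta$ bits from initial nodes. With $W=(W_0,\dots,W_{a-1})$, the chain rule gives

$$I(X;W)\le N\,\Phi(a,d-j).\tag{6}$$

*First bound.* If $b<k$, take $j=b$ and $a=k-b$. The collector contacts $B$, which presents constants, and the nodes $u_i$. Fano's inequality and (6) give

$$(1-\delta)NR\le N\Phi(k-b,d-b)+1.$$

The case $b\ge k$ is covered by the second bound.

*Second bound.* Let $\ell+b\ge k$, $j=0$ and $a=\max\{k-2b,0\}$. All nodes behave honestly during repair. The collector contacts the nodes $u_i$ and $k-a$ other nodes. Split the latter into sets $B_1,B_2$ of size at most $b$, with contents $V_1,V_2$.

Let $(X',V_1',V_2')$ be a conditionally independent copy of $(X,V_1,V_2)$ given $W$. An adversary that reads the nodes $u_i$ can sample this copy. It can also control either $B_1$ or $B_2$, since $a+b\le\ell$.

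If it controls $B_1$ and presents $V_1'$, the collector sees $(W,V_1',V_2)$. The collector must output $X$ with probability at least $1-\delta$.

If it controls $B_2$, the same is true of the view $(W,V_1,V_2')$. Exchanging the two copies shows that, on the view $(W,V_1',V_2)$, the collector outputs $X'$ with probability at least $1-\delta$.

Hence $\Pr(X\ne X')\le2\delta$. Since $X-W-X'$ is a Markov chain, Fano's inequality and (6) give

$$(1-2\delta)NR\le N\Phi(k-2b,d)+1.$$

Letting $N\to\infty$ and $\delta\to0$ proves both bounds. ∎

### B. Proof of Lemma 4

Regard all entries of the initial matrices $A_\pi$, and of the matrices $P$ and $G$, as independent indeterminates over $\mathbb Q$. It suffices to prove the rank bounds in this setting. They assert that finitely many integer polynomials are nonzero, and these have a common non-root over every sufficiently large prime field.

We use Rado's theorem [15] in its deficiency form. If $U,W_1,\dots,W_e$ are subspaces and each $S_i$ is spanned by $c$ independent generic combinations of generators of $W_i$, then

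$$\dim\Big(U+\sum_iS_i\Big)=\min_{J\subseteq\{1,\dots,e\}}\Big\{\dim\Big(U+\sum_{i\in J}W_i\Big)+c\,(e-|J|)\Big\}.\tag{7}$$

Let $\psi(x)=\min\{\alpha,(d-x)\beta\}$. For a set $\mathcal A=\{\pi_0,\dots,\pi_{a-1}\}$ of $a\le k-b$ records of distinct nodes, listed in node order, put

$$\Psi(\mathcal A)=\sum_{i=0}^{a-1}\psi\big(i+|\mathrm{Rej}(\pi_i)|\big).$$

We prove the stronger statement

$$\operatorname{rank}\mathcal A\ge\min\{M,\Psi(\mathcal A)\}.\tag{8}$$

First, if $a<k-b$, inserting a record of another node raises $\Psi$ by at least $\beta$. To see this, suppose it is inserted at position $p$. Its own term is at least $\psi(p+b)$. By concavity, the record that moves from position $i$ to $i+1$ loses at most $\psi(i+b)-\psi(i+b+1)$. Summing over $p\le i<a$, the net gain is at least $\psi(a+b)$. This is at least $\beta$, because $a+b\le d-1$ and $\alpha\ge\beta$.

We now prove (8) by induction on the last node $v$ represented in $\mathcal A$. If $v$ is initial, all the records are initial, and their rank is $\min\{M,a\alpha\}$.

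Otherwise, let $\pi$ be the record of $v$, let $\mathcal A'=\mathcal A\setminus\{\pi\}$, and let $U$ be the row space of $\mathcal A'$. Put

$$e=d-|\mathrm{Rej}(\pi)|-(a-1).$$

At least $e$ of the helper records contained in $\pi$ belong to nodes not represented in $\mathcal A'$. Fix $e$ of them.

For any subset $J$ of these, $\mathcal A'\cup J$ consists of records of distinct nodes preceding $v$. There are two cases.

- If it has at least $k-b$ elements, any $k-b$ of them have $\Psi\ge\Phi(k-b,d-b)\ge M$. Its rank is then $M$ by induction.
- Otherwise, induction and the insertion bound give rank at least $\min\{M,\Psi(\mathcal A')+|J|\beta\}$.

Let $D$ be the space spanned by the rows of all the matrices $P_{\pi_s,v}A_{\pi_s}$ in (2). The indeterminates in $P_{\pi_s,v}$ do not occur in the matrices of nodes preceding $v$. Hence (7), with $c=\beta$, gives

$$\dim(U+D)\ge\min\{M,\ \Psi(\mathcal A')+e\beta\}.$$

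The rows of $A_\pi$ are $\alpha$ generic vectors of $D$. Applying (7) again, with one subspace and $c=\alpha$, gives

$$\operatorname{rank}\mathcal A=\min\{\dim U+\alpha,\ \dim(U+D)\}\ge\min\big\{M,\ \Psi(\mathcal A')+\min\{\alpha,e\beta\}\big\}.$$

Since $\Psi(\mathcal A')+\min\{\alpha,e\beta\}=\Psi(\mathcal A)$, this proves (8). If every record rejects at most $j$ helpers, then $\Psi(\mathcal A)\ge\Phi(a,d-j)$, and the lemma follows. ∎

## References

[1] S. Pawar, S. El Rouayheb and K. Ramchandran, "Securing dynamic distributed storage systems against eavesdropping and adversarial attacks," *IEEE Trans. Inf. Theory*, vol. 57, 2011; arXiv:1009.2556.

[2] A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright and K. Ramchandran, "Network coding for distributed storage systems," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[3] K. V. Rashmi, N. B. Shah, K. Ramchandran and P. V. Kumar, "Regenerating codes for errors and erasures in distributed storage," *Proc. ISIT*, 2012; arXiv:1202.1050.

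[4] M. Ye and A. Barg, "Explicit constructions of high-rate MDS array codes with optimal repair bandwidth," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

[5] X. Fan, O. Kosut and A. B. Wagner, "Variable packet-error coding," arXiv:1608.01408.

[6] C. Tian, "Characterizing the rate region of the (4,3,3) exact-repair regenerating codes," *IEEE J. Sel. Areas Commun.*, vol. 32, 2014.

[7] C. Tian, "Exact storage–repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair regenerating codes," arXiv:2611.40189.

[8] R. Bitar and S. El Rouayheb, "Securing data against limited-knowledge adversaries in distributed storage systems," arXiv:1504.05999.

[9] P. Tian, S. Jaggi, M. Bakshi and O. Kosut, "Arbitrarily varying networks: Capacity-achieving computationally efficient codes," *Proc. ISIT*, 2016; arXiv:1605.01834.

[10] R. Sayyari and M. Langberg, "Secret key-distribution over networks with node-based adversarial errors," arXiv:2606.19305.

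[11] Q. Zhang, S. Kadhe, M. Bakshi, S. Jaggi and A. Sprintson, "Talking reliably, secretly, and efficiently: A 'complete' characterization," *Proc. ITW*, 2015.

[12] L. Nutman and M. Langberg, "Adversarial models and resilient schemes for network coding," *Proc. ISIT*, 2008.

[13] A. Ambainis, "Communication complexity in a 3-computer model," *Algorithmica*, vol. 16, 1996.

[14] Y. Wu, "Existence and construction of capacity-achieving network codes for distributed storage," *IEEE J. Sel. Areas Commun.*, vol. 28, 2010.

[15] R. Rado, "A theorem on independence relations," *Quart. J. Math.*, vol. 13, 1942.
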